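\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kR}{\kappa_{\R}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bk}{Bk}

\begin{document}

\title{Fake real planes of nonnegative real Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fake real planes of nonnegative real Kodaira dimension up to birational diffeomorphism. Those which are not of general type are completely classified. In real Kodaira dimension $2$, each class has a unique minimal model, and birational diffeomorphisms between minimal models are isomorphisms. In real Kodaira dimension $0$, the surface $Y(3,3,3)$ is the only rational model of $\R^2$ with vanishing real bigenus, and the only fake real plane whose boundary $B$ satisfies $\kappa(K+\frac12B)=-\infty$. Under the latter condition, this answers a question of Blanc and Dubouloz.
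\end{abstract}

\maketitle

\section*{Introduction}

A \emph{rational model} of a manifold $M$ is a smooth real algebraic variety, rational over $\R$, whose real locus is diffeomorphic to $M$. Models are compared by \emph{birational diffeomorphisms}, that is, birational maps which, together with their inverses, are defined at all real points. By a theorem of Biswas and Huisman \cite{BH}, a compact surface has at most one rational model in this sense.

The plane $\R^2$ behaves differently, even among the models whose complexification is $\Q$-acyclic. Dubouloz and Mangolte \cite{DM} call such a model a \emph{fake real plane} when it is not isomorphic to $\A^2_\R$. They described the fake planes of logarithmic Kodaira dimension $\kappa=-\infty$, and the $\Z$-acyclic ones with $\kappa=1$. They also proved that a plane of the first kind is birationally diffeomorphic to $\A^2_\R$ if its $\A^1$-fibration has at most one degenerate fiber. Blanc and Dubouloz \cite{BD} then introduced an invariant of birational diffeomorphisms, the \emph{real Kodaira dimension} $\kR\le\kappa$. They found infinitely many inequivalent fake planes with $\kR=1$ and with $\kR=2$, and showed that the exceptional plane $Y(3,3,3)$ of \cite[\S5.1.1]{DM} has $\kR=0$. They asked whether it is the only fake plane with $\kR=0$ up to birational diffeomorphism.

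In this article we pass from examples to classification in the range $\kR\ge0$. We first show that a class with $\kR=2$ contains a unique minimal surface, and that birational diffeomorphisms between minimal surfaces are isomorphisms (Theorem \ref{thm:min}). In particular, two fake planes of general type whose boundaries consist of real curves are birationally diffeomorphic only if they are isomorphic.

We then treat all fake planes with $\kappa=1$ and $\kR\geq 0$, whether $\Z$-acyclic or not. Each is equivalent to a member of one of two explicit families, and we determine all birational diffeomorphisms between these members (Theorem \ref{thm:one}). One consequence is that $\Z$-acyclic fake planes have moduli of arbitrarily large dimension up to birational diffeomorphism (Example \ref{ex:moduli}), whereas the families of \cite[\S5.2]{DM} all lie in a single class.

Finally we take up the question of Blanc and Dubouloz. Among all rational models of $\R^2$ with $\kR=0$, the class of $Y(3,3,3)$ is characterized by the vanishing of the second real plurigenus. Moreover it contains every fake plane with $\kR=0$ whose completion $(V,B)$ satisfies
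\[
\kappa(K_V+\tfrac12B)=-\infty \tag{$*$}
\]
(Theorem \ref{thm:zero}). Condition $(*)$ is automatic when $\kappa\le1$, so fake planes with $0\le\kR\le\kappa\le 1$ are completely classified (Corollary \ref{cor:all}). In general type, $(*)$ is the condition of Palka's Negativity Conjecture \cite{Pa2}. It defines the class of surfaces listed by Pe\l ka \cite{Pe}, which contains all examples known before that work. We have not been able to remove it, and Question \ref{q} states what remains.

The use of the minimal model program for $K+\frac12B$ is due to Palka \cite{Pa2}. The first half of the proof of Proposition \ref{prop:three} follows the complex theory of open surfaces with $\kappa=0$, for which see \cite{Fu1,Ko}.

\tableofcontents

\section{Preliminaries}

Surfaces and maps are defined over $\R$. Curves, components and Picard groups are taken over $\C$. A curve is \emph{real} if it equals its conjugate. We write $\#R$ for the number of components of a divisor $R$. We use the log minimal model program for surfaces over $\R$, the description of dlt surface germs \cite[\S4.1]{KM}, and abundance for log surfaces \cite{Fu2}.

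\subsection{Real pairs and real Kodaira dimension}

A \emph{real pair} $(V,R)$ consists of a smooth projective surface and an SNC divisor whose components have infinite real loci and whose double points are real. It \emph{represents} a surface $S$ if $V\setminus R$ is birationally diffeomorphic to $S$. After blowing up double points, every SNC completion $(V,B)$ of $S$ becomes \emph{adapted}: this means that $B=R+\Theta$, where $(V,R)$ is a real pair and $\Theta$ has no real point.

By \cite[\S2.1]{BD}, a birational diffeomorphism between the complements of two real pairs identifies their spaces $H^0(mK+nR)$ for all $m\ge n\ge0$. This defines the invariants
\[
P_m(S)=h^0(m(K+R)),\qquad \kR(S)=\kappa(K+R).
\]
If $S$ is a rational model of $\R^2$, then $R$ is nonempty and connected, since $\R^2$ has one end. If moreover $P_1(S)=0$, then $R$ has arithmetic genus zero, so it is a tree of rational curves.

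\subsection{Elementary contractions}

An \emph{elementary contraction} of a real pair contracts a real $(-1)$-curve $E$, or two disjoint conjugate $(-1)$-curves $E,\bar E$, with $E\cdot R\le1$. We require the image of $R$ to be SNC, which is automatic if $R$ is a tree or $E\not\subset R$. The image is a real pair. Each of $K+R$ and $2K+R$ is the pull-back of its image plus an effective exceptional divisor, so the sections of their multiples do not change. The real locus of $V\setminus R$ changes only when $E$ is real and not contained in $R$.

Conversely, take an SNC completion of a surface $Y$, blow up a smooth real point of the boundary, and remove the proper transform of the boundary. The result is a \emph{half-point attachment} $Y_v=Y\sqcup A$, where $A\simeq\A^1_\R$ and $v$ is the order of vanishing along $A$. We have $P_m(Y_v)=P_m(Y)$.

\subsection{Topology of the real locus}

Let $\Pic^\pm(V)$ be the lattices of invariant and anti-invariant classes, and let $\rho^\pm$ be their ranks.

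\begin{lem}\label{lem:top}
Let $V$ be a smooth projective surface, rational over $\R$.

1) The lattice $\Pic^-(V)$ is an orthogonal sum of copies of $\langle-2\rangle$. The determinant of $\Pic^+(V)$ is $\pm2^{\rho^-}$.

2) Let $(V,R)$ be a real pair such that $R$ is a rational tree and $(V\setminus R)(\R)$ is a disjoint union of $r$ discs. Then $r=1+\#R-\rho^++\rho^-$. The intersection form modulo $2$ on the components of $R$ has a radical of dimension $r-1$, whose elements have even intersection with every real divisor.
\end{lem}

\begin{proof}
By \cite{Co}, $V$ is a blow-up of $\PP^2$, of a Hirzebruch surface, or of the quadric sphere. For these, $\Pic^-$ is $0$ or $\langle-2\rangle$. A real blow-up does not change it, and a pair of conjugate blow-ups adds $\langle-2\rangle$. Since $\Pic(V)$ is unimodular, 1) follows.

The formula for $r$ follows from the Lefschetz formula $\chi(V(\R))=2-\rho^++\rho^-$ and from $\chi(R(\R))=1-\#R$. As the complement consists of $r$ discs, the map $H_1(R(\R);\Z/2)\to H_1(V(\R);\Z/2)$ is onto, with kernel of dimension $r-1$. The intersection form of $V(\R)$ is nondegenerate and computes intersections of real divisors modulo $2$. So this kernel is the radical.
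\end{proof}

\subsection{$\Q$-homology planes}\label{sub:qhp}

A rational surface $S=V\setminus B$ is $\Q$-acyclic if and only if $B$ is a rational tree whose components form a basis of $\Pic(V)\otimes\Q$. It is then affine, and it is $\Z$-acyclic if $\Pic(S)=0$; see \cite[\S2]{DM}. By the Lefschetz formula $\chi(S(\R))=1$, so $S(\R)\approx\R^2$ as soon as $S(\R)$ is connected and noncompact. In an adapted completion of a fake plane, the real components of the tree $B$ form the subtree $R$. The connected components of $\Theta$ come in disjoint conjugate pairs, and each meets $R$ in one point.

We need two consequences of the logarithmic Bogomolov--Miyaoka--Yau inequality. A smooth complex affine surface with $\kappa\ge0$ has nonnegative Euler characteristic \cite[\S6]{Pa1}. A $\Q$-acyclic surface of general type contains no curve isomorphic to $\A^1$ \cite{MT}.

\section{Minimal models in positive real Kodaira dimension}

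Call a real pair $(V,R)$, and the surface $V\setminus R$, \emph{minimal} if $V$ has no disjoint conjugate $(-1)$-curves $E,\bar E$ with $E\cdot R\le1$. By contracting such curves, we see that every rational model of $\R^2$ is birationally diffeomorphic to a minimal one.

\begin{thm}\label{thm:min}
Let $\varphi\colon U\dashrightarrow U'$ be a birational diffeomorphism between minimal rational models of $\R^2$.

1) If $\kR(U)=2$, then $\varphi$ is an isomorphism.

2) If $\kR(U)=1$, then $\varphi$ respects the Iitaka fibrations of $K+R$ and $K+R'$, and is an isomorphism outside finitely many non-real fibers.
\end{thm}

\begin{proof}
Let $p\colon W\to V$ and $p'\colon W\to V'$ form the minimal resolution of $\varphi$. Let $R_W$ be the Zariski closure of the complement of $U(\R)$ in $W(\R)$. The real base points lie on the boundaries, so $p$ and $p'$ are compositions of elementary contractions of $(W,R_W)$. Hence the positive part $P$ of the Zariski decomposition of $K_W+R_W$ is pulled back both from $V$ and from $V'$.

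Assume $\kR=2$, and suppose that $p$ blows up a non-real point, possibly an infinitely near one. A last blow-up above this point gives a $(-1)$-curve $E\subset W$, disjoint from $\bar E$, with $E\cdot R_W\le1$ and $P\cdot E=0$. Since the resolution is minimal, $E'=p'(E)$ is a curve. It has negative square by the Hodge index theorem. Therefore
\[
-1\le K_{V'}\cdot E'=-1-(K_W-p'^*K_{V'})\cdot E,
\]
so $E$ and $\bar E$ miss the exceptional locus of $p'$. Their images contradict the minimality of $U'$. Thus $p$ blows up only real points over $R$, and likewise for $p'$. This gives $U\simeq W\setminus R_W\simeq U'$.

If $\kR=1$, then $P$ defines both fibrations. The same argument applies to a non-real point in a real fiber: $E'$ has negative square because $E'$ and $\bar E'$ are distinct components of one fiber.
\end{proof}

\begin{cor}\label{cor:two}
1) A rational model of $\R^2$ with $\kR=2$ is birationally diffeomorphic to a minimal one which is unique up to isomorphism. Its group of birational diffeomorphisms is finite.

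2) Every birational diffeomorphism between fake planes of general type whose boundary components are all real is an isomorphism.
\end{cor}

\begin{proof}
For 1), recall that a surface of logarithmic general type has finitely many automorphisms \cite[Chapter 11]{Ii}. In 2) we have $\kR=\kappa=2$ and $\rho^-=0$. All negative curves are then real, so the surfaces are minimal.
\end{proof}

\section{Classification in Kodaira dimension $1$}

\subsection{Standard planes}

For $a\in\C$ and $c\in\Q$, let $v_{a,c}$ be the valuation of $\C(t,z)$ which is monomial in $t-a$ and $z$ with weights $1$ and $c$. Using $1/t$ instead of $t-a$ gives the monomial valuations over $\infty$. On a surface ruled by $t$, the \emph{monomial curves}, which correspond to these valuations up to scaling, form the chains joining the sections $z=0$ and $z=\infty$ in the fibers.

Let $q\colon\C\to\Q$ have finite support, with $q(\bar a)=q(a)$. Let $m(a)$ be the denominator of $q(a)$, and $M$ the least common multiple of the $m(a)$. Following \cite{FZ}, put
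\[
Y(q)=\operatorname{Spec}\bigoplus_{j\in\Z}\R[t]\,z^j\prod_a(t-a)^{\lceil-jq(a)\rceil},
\qquad u=z^M\prod_a(t-a)^{-Mq(a)}.
\]
This surface is smooth, and $u$ generates its units modulo constants. The fiber $t=a$ is the curve $\A^1_*=\A^1\setminus\{0\}$ given by $v_{a,q(a)}$, with multiplicity $m(a)$.

If $q(-a)=-q(a)$, then $\iota(t,z)=(-t,-1/z)$ acts freely on $Y(q)\setminus\{t=0\}$. We denote the quotient by $Z(q)$. It is fibered by $t^2$, which generates its units modulo constants. If $M$ is odd, then $\iota^*u=-1/u$, so $t(u+u^{-1})$ is a function on $Z(q)$.

\begin{defn}
A \emph{standard plane} is one of the following half-point attachments, where $q$ is supported on $\R$.

a) \emph{Untwisted}: $Y(q)_v$, where $m(a)>1$ for at least two values of $a$, at most one $m(a)$ is even, and $v(u)$ is odd.

b) \emph{Twisted}: $Z(q)_v$, where $m(a)>1$ for at least two values $a>0$, all $m(a)$ are odd, $v(t^2)>0$, and $v(t(u+u^{-1}))$ is odd.

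Its \emph{datum} is the set of valuations, up to scaling, formed by $v$ and the $v_{a,q(a)}$, with $a\in\R$ in case a) and $a>0$ in case b).
\end{defn}

\begin{thm}\label{thm:one}
1) Standard planes are fake real planes with $\kappa=\kR=1$.

2) Every fake real plane with $\kappa=1$ and $\kR\ge0$ is birationally diffeomorphic to a standard plane.

3) A twisted and an untwisted standard plane are never birationally diffeomorphic. The birational diffeomorphisms between two standard planes of the same kind are exactly the maps induced by
\[
(t,z)\mapsto(\alpha t+\beta,\ g(t)z^{\pm1}),\qquad \alpha\in\R^*,\ \beta\in\R,\ g\in\R(t)^*,
\]
which carry one datum to the other. In the twisted case one requires $\beta=0$ and $g(t)g(-t)=1$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:one}}

We begin with the two surfaces to which the line is attached.

\begin{lem}\label{lem:YZ}
Let $q$ be supported on $\R$, and let $Y$ be $Y(q)$ or $Z(q)$. Let $a$ range over $\R$ in the first case and over $\R_{>0}$ in the second.

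1) If at most one $m(a)$ is even, then $Y(\R)$ has two connected components; otherwise it has more. If $m(a)$ is even, no component meets both $\{t<a\}$ and $\{t>a\}$.

2) Put $\eta=-1+\sum_a(1-1/m(a))$. For $k$ sufficiently divisible, the sections of $k(K+R)$ are the forms $h\,(dt/t\wedge dz/z)^k$, where the functions $h$ on the base form a complete linear system of degree $k\eta$ on $\PP^1$.
\end{lem}

\begin{proof}
The real locus of $Z(q)$ is the part $t>0$ of that of $Y(q)$, since $\bar z=-1/z$ has no solution. Away from the support of $q$ there are two sheets, $z>0$ and $z<0$. Near a fiber with $q(a)=b/m$, we have coordinates $x\in\R$, $w\in\R^*$ with $t-a=x^mw^c$, $z=x^bw^d$ and $md-bc=1$. If $m$ is odd, each sheet continues across the fiber. If $m$ is even, then $b$ and $c$ are odd, and the two sheets on each side are joined to each other. This proves 1).

In 2), restriction to the generic fiber gives the shape of the forms. The surface $Y(q)$ has a completion whose vertical curves are all monomial. Along each of these over $a$, the form $dt/(t-a)\wedge dz/z$ has a simple pole. So the coefficient of $(dt\wedge dz/z)^k$ may have a pole of order $k(1-1/m(a))$ at $a$, and must vanish to order $k$ at $\infty$.

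For $Z(q)$, take such a completion equivariant, with smooth fibers over $0$ and $\infty$. The fixed points of $\iota$ are given by $t\in\{0,\infty\}$, $z=\pm i$. They yield four non-real $(-2)$-curves on the resolved quotient, along which the forms must be regular. On the blow-up of a fixed point, $dt/t\wedge dz/z$ has order $0$ along the exceptional curve, and the quotient map ramifies there. So $h$, as a function of $t^2$, must vanish to order $k/2$ at $0$ and at $\infty$. The degree is again $k\eta$.
\end{proof}

\subsubsection{Standard planes are fake planes}
The boundary of $Y=Y(q)$ or $Z(q)$ is a rational tree. Its components span the rational Picard group, since the fibers of $Y$ are irreducible. They satisfy a single relation, the divisor of $u$ or of $t^2$. Since $v$ is nonzero on this unit, $Y_v$ is $\Q$-acyclic by \S\ref{sub:qhp}.

The function $u$, respectively $t(u+u^{-1})$, has no zero on $Y(\R)$ and takes both signs. Its sign therefore distinguishes the two components. The attached line joins them exactly when this function has odd order along it. Thus $Y_v(\R)\approx\R^2$. Finally $\eta>0$, so $\kR=1$, and $\kappa\le1$ because of the $\A^1_*$-fibration.

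\subsubsection{Reduction to a standard plane}
Let $S$ be as in 2), with adapted completion $(V,B)$. Its log canonical $\A^1_*$-fibration is defined over $\R$. It extends to $V\to\PP^1_\R$, with general fiber $F$ satisfying $F\cdot B=2$. Since $\kR\ge0$ we have $F\cdot R=2$.

By \cite[\S2]{MS}, a connected component of a reduced fiber of $S$ is $\A^1_*$, a line $\A^1$, or a cross of two lines, and each fiber has at most one connected component which is not a line. As $\chi(S(\C))=1$, there is exactly one line or cross in all. Let $h\in\{1,2\}$ be the number of horizontal components of $B$, and $\nu$ the number of fibers contained in $B$. The components of $B$ form a basis of $\Pic(V)\otimes\Q$. Hence $\nu\le1$, and the fiber of $S$ containing the line or cross has $h+\nu-1$ irreducible components. Also, $B$ is connected. So a component $\A^1_*$ or a cross separates, within its fiber in $V$, two points of the horizontal part of $B$.

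\emph{Suppose $h=2$.} Choose a real coordinate $z$ on the generic fiber with zero and pole on the two sections. Put at $t=\infty$ the fiber contained in $B$ if $\nu=1$, and the line if $\nu=0$. Let $A$ be the line, or a component of the cross of largest multiplicity. The other vertical curves of $S$ are monomial, so $S\setminus A=Y(q)$ for some $q$.

The surface $S$ is a half-point attachment to $Y(q)$. Indeed, for a cross, let $(m,b)$ and $(m',b')$ be the primitive weights of its components, the second being that of $A$. Then $A$ arises by blowing up the point where the first component meets the boundary curve of weight $(m'-m,b'-b)$. A line is not monomial, so it arises by successive blow-ups of the boundary of a monomial completion. The last center is a smooth point of the boundary, because $A$ has only one puncture.

Setting $q=0$ at the non-real points changes only non-real fibers, and so gives a birationally diffeomorphic surface. As $\kR\ge0$, Lemma \ref{lem:YZ} shows that at least two $m(a)$ exceed $1$. The line $A(\R)$ cuts $S(\R)$ into two discs, both adjacent to it. So at most one $m(a)$ is even, and $v(u)$ is odd.

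\emph{Suppose $h=1$.} Then $\nu=1$, and one fiber of $S$ is a line $A$. The horizontal component $H$ ramifies at the fiber contained in $B$, since $B$ is a tree. The other ramified fiber contains no $\A^1_*$, so it is the fiber of $A$. Choose a coordinate $\theta$ on the base which is $0$ on $A$, is infinite on the fiber contained in $B$, and satisfies $\theta=t^2$ for a real coordinate $t$ on $H$.

The part $\theta<0$ of $(S\setminus A)(\R)$ is open and closed, hence a union of discs. Its fibers are circles or empty, since their punctures are conjugate. Its Euler characteristic is thus zero, and it is empty. After the base change $\theta=t^2$, the surface $S\setminus A$ becomes some $Y(q)\setminus\{t=0\}$, with covering involution $(t,z)\mapsto(-t,g(\theta)/z)$. The emptiness means that $g$ is negative at general $\theta<0$. Factoring $g$, we can then write $-g(t^2)=g_1(t)g_1(-t)$ with $g_1\in\R(t)$. Replacing $z$ by $z/g_1$ gives $S\setminus A=Z(q)$.

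In the completion used in Lemma \ref{lem:YZ}, the only real curve over $\theta=0$ has three neighbors. So $A$ is exceptional over this completion, and it is a half-point attachment as before. We again set $q=0$ at the non-real points, which affects no real point. Every component of $Z(q)(\R)$ must be adjacent to $A$, so all $m(a)$ are odd by Lemma \ref{lem:YZ}. The other conditions follow as for $h=2$.

\subsubsection{Birational diffeomorphisms}
A birational diffeomorphism between standard planes identifies the forms of Lemma \ref{lem:YZ}. Their ratios generate the function field of the base, and their poles on the generic fiber are its two punctures. So the map respects the fibrations and the punctures, and the two planes are of the same kind. In the twisted case it lifts to a map commuting with $\iota$. In both cases it is given by $(t,z)\mapsto(\gamma(t),g(t)z^{\pm1})$.

It matches the data, because these are the vertical curves with infinite real locus. It also preserves monomial valuations. In the untwisted case, $\infty$ is the only real point over which the datum has no monomial valuation, so $\gamma$ is affine. In the twisted case, $\gamma$ fixes $0$ and $\infty$, and commuting with $\iota$ means $g(t)g(-t)=1$.

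Conversely, let a map of this shape match the data. Remove the fibers over the non-real zeros and poles of $g$; they contain no real point. The remaining surfaces are smooth, affine over the base, and have the same prime divisors. So the map is an isomorphism between them. \qed

\subsection{Moduli of homology euclidean planes}

\begin{example}\label{ex:moduli}
Take distinct real numbers $a_1,\dots,a_n$, with $n\ge2$, and pairwise coprime integers $m_i\ge2$. Choose $q$ supported at the $a_i$, with denominators $m_i$ and $\sum q(a_i)=1/M$. Put $s=1/t$, and choose $r\ge1$ and $p\in\R[s]$ with $p(0)\neq0$. Let $v$ be monomial in $s$ and $z-p(s)$, with weights $1$ and $r$. Then $\Pic(Y(q))=0$ and $v(u)=1$, so $Y(q)_v$ is a $\Z$-acyclic standard plane. The planes constructed in \cite[\S3.1.1]{DM} are of this form.

\emph{The integer $r$ and the weighted points $(a_i,m_i)$, up to affine maps of $\R$, are complete invariants of the class of $Y(q)_v$.} They are invariants by Theorem \ref{thm:one}, since $r-1$ is the order of $dt/t\wedge dz/z$ along $A$. Conversely, two choices of $q$ differ by a principal divisor of degree zero, and so are related by a map $z\mapsto g(t)z$. To reduce to $p=1$, choose $h\in\R[s]$ with $\pm h^2p\equiv1\bmod s^r$. For large $k$, the function $g=\pm(h^2+s^{2k})/(1+s^{2k})$ has no real zero or pole and does what is required.

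For fixed $m_i$ and $r$, the classes therefore depend on $n-2$ real parameters.
\end{example}

\section{Planes of real Kodaira dimension $0$}

To construct $Y(3,3,3)$, take four general real lines $\ell_0,\dots,\ell_3$ in $\PP^2$. For $(i,j)=(1,2),(2,3),(3,1)$, blow up $\ell_i\cap\ell_j$, and then the point of the exceptional curve lying on $\ell_i$. Remove the four lines and the first three exceptional curves. This section proves the following result.

\begin{thm}\label{thm:zero}
Let $S$ be a rational model of $\R^2$ with $\kR(S)=0$.

1) $S$ is birationally diffeomorphic to $Y(3,3,3)$ if and only if $P_2(S)=0$.

2) This holds if $S$ is a fake real plane satisfying $(*)$, and in particular if $S$ is a fake real plane which is not of general type.
\end{thm}

\subsection{The three possible boundaries}

\begin{prop}\label{prop:three}
Let $(V,R)$ represent a rational model $S$ of $\R^2$ with $\kR(S)=0$ and $P_1(S)=0$. Let $\pi\colon(V,R)\to(V_1,R_1)$ be a maximal sequence of elementary contractions. Then one of the following holds.

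a) $\pi$ induces a birational diffeomorphism onto $Y(3,3,3)$, and $P_2(S)=0$.

b) $R_1$ consists of a chain $D$, possibly irreducible, two $(-2)$-curves $T_1,T_2$ attached to its first component, and two $(-2)$-curves $T_3,T_4$ attached to its last one. Moreover $2(K+R_1)\sim\sum T_i$ and $|2K+R|=\emptyset$.

c) $|2K+R|\ne\emptyset$.
\end{prop}

In cases b) and c) we have $P_2\ne0$, so the case depends only on $S$. Since $P_2=0$ implies $P_1=0$, the proposition gives part 1) of Theorem \ref{thm:zero}.

\begin{proof}
A real $(-1)$-curve disjoint from the boundary would give a M\"obius band in $\R^2$. So each real curve contracted outside the boundary removes a closed line from the real locus. Thus $(V_1\setminus R_1)(\R)$ is a union of $r$ discs, and $r=1$ only if $\pi$ induces a birational diffeomorphism.

\emph{The shape of $R_1$.} Run the $(K+R_1)$-minimal model program $V_1\to X$. By abundance $K+R_1\equiv N$, where $N$ is effective and its support is the exceptional locus. Put $\Delta=R_1-N\equiv-K$. Let $V_2$ be the minimal resolution of $X$. The image of $\Delta$ on $V_2$ is effective, so the image $R_2$ of $R_1$ contains the exceptional locus of $V_2\to X$. Since the pair on $X$ is dlt, $R_2$ is SNC, and any cycle in it consists of curves with coefficient $1$ in $\Delta$.

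We claim that $V_1=V_2$. Otherwise let $E$ be a $(-1)$-curve contracted in $V_2$. It is equal to or disjoint from $\bar E$, so $E\cdot R_1\ge2$ by maximality. As $R_2$ is SNC, this forces $E\not\subset R_1$, and $R_1+E$ contains a cycle. Then $E$ is obtained by blowing up double points of a cycle of $R_2$. So it has coefficient $1$ in $\Delta$, which is absurd.

Hence the components of $N$ lie in $R_1$ and have square at most $-2$. Since $N\cdot R_1=-2$, we have $N\ne0$ and $|-K-R_1|=\emptyset$. Riemann--Roch gives
\[
h^0(2K+R_1)\ge K\cdot(K+R_1)=K\cdot N\ge0.
\]
Let $D=\lfloor\Delta\rfloor$. If $D=0$, then $R_1$ is negative definite and $K\cdot\Delta=-\Delta^2>0$. So $K\cdot N>0$, and we are in case c).

Suppose $D\ne0$. Then $2K+R_1\equiv2N-R_1$ is not effective, since $2N$ is the only effective $\Q$-divisor in its class. Hence $K\cdot N=0$. By the description of dlt germs, $R_1-D$ consists of twigs of $(-2)$-curves. A twig of length $d-1$ has coefficients $(d-1)/d,\dots,1/d$ in $\Delta$. For a component $C$ of $D$, adjunction gives
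\[
C\cdot(D-C)+\sum(1-1/d)=2,
\]
the sum being over the twigs meeting $C$. So either we are in case b), or $D$ is irreducible with three twigs and $(d_1,d_2,d_3)$ is $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Assume the latter.

\emph{The surface $X$ has real Picard rank one.} Consider a $K_X$-negative extremal contraction over $\R$. Suppose it is birational. It then contracts the image of a $(-1)$-curve $E$, and $E$, $\bar E$ and the twigs form a negative definite configuration. So $E$ meets the twigs at most once, and $E\neq D$. The equality $\Delta\cdot E=1$ now forces $E\cdot R_1=E\cdot D=1$, against maximality.

Suppose it is a conic bundle. A twig of length at least $2$ meets some $(-1)$-curve $E$ of its fiber. As $\Delta\cdot E=1$, the curve $E$ meets a second $(-2)$-curve. Then the fiber consists of $E$ and two disjoint $(-2)$-curves, which is absurd.

So $\rho^+=\#R_1$ and $K^2>0$. By Lemma \ref{lem:top}, $\rho^-=r-1$ is the corank of $R_1$ modulo $2$, and $K^2=10-\#R_1-\rho^-$.

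\emph{Only $(3,3,3)$ occurs, with $r=1$.} A twig has corank $1$ modulo $2$ if $d$ is even, and $0$ otherwise. Adding $D$ changes the corank by at most $1$. For $(2,4,4)$ we get $\#R_1=8$ and $\rho^-\ge2$. For $(2,3,6)$ we get $\#R_1=9$ and $\rho^-\ge1$. Both contradict $K^2>0$. For $(3,3,3)$ we get $\rho^-\le1$ and $K^2=3-\rho^-$, and the determinant of $R_1$ is $\pm27K^2$. By Lemma \ref{lem:top} it is, up to sign, a square times a power of $2$. Hence $\rho^-=0$, $r=1$ and $D^2=K^2-2=1$.

\emph{Identification.} Write the twigs as $a_i+b_i$, with $a_i$ meeting $D$. The system $|D|$ gives a birational morphism to $\PP^2_\R$, which maps $D$ and the $a_i$ to lines. It contracts the $b_i$ and three other curves. These meet $R_1$, which spans the Picard group over $\Q$, so they are $(-1)$-curves. By $\Delta\cdot E=1$ and negative definiteness, each of them meets one $a_j$ and one $b_i$. Each $b_i$ must meet one of them; write $a_{s(i)}$ for its other neighbor.

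The image of $a_j$ is smooth, so $s(j)\ne j$. Its square is $1=-1+2\,\#s^{-1}(j)$, so $s$ is a $3$-cycle. This is the construction of $Y(3,3,3)$. Finally $2N$ is not integral, so $P_2=0$.
\end{proof}

\subsection{Properties of case b)}

\begin{lem}\label{lem:b}
Let $(V,R)$ be any real pair in case b), and let $N$ be the effective $\Q$-divisor equivalent to $K+R$.

1) The tree $R$ has at least four ends.

2) We have $2N\ge G_1+G_2$, where $G_1,G_2$ are disjoint effective divisors having even intersection with every real divisor. Each $G_i$ contains a smooth real rational curve $A_i\not\subset R$ with $A_i\cdot R=1$.

3) Let $C_1,\dots,C_s,\bar C_1,\dots,\bar C_s$, with $s\geq 0$, be distinct $(-2)$-curves without real points, disjoint from $R$ and with negative definite intersection matrix. Then $s\le\rho^--2$.
\end{lem}

\begin{proof}
The tree $R_1$ has four ends, and elementary contractions create none. This gives 1).

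Put $G_1=\pi^*(T_1+T_2)$ and $G_2=\pi^*(T_3+T_4)$. Both sums lie in the radical of $R_1$ modulo $2$, so the parity statement follows from Lemma \ref{lem:top}. If all real components of $G_1$ were in $R$, they would give, with their multiplicities, a nonzero element of the radical of $R$ modulo $2$. That radical is zero. The real components of $\pi^{-1}(T_j)$ form a subtree, so one of those outside $R$ meets $R$. It does so once, because $\pi^{-1}(R_1)$ is a tree. The same holds for $G_2$, which proves 2).

For 3), suppose $s\ge\rho^--1$. By Lemma \ref{lem:top}, $\rho^+=\#R+\rho^-$. So the components of $R$, the curves $A_1,A_2$ and the $C_j+\bar C_j$ are linearly dependent. A relation is the divisor of a nonconstant real function $\theta$. If $C_j$ lies in $N$, it is contracted by $\pi$. The other $C_j$ are disjoint from $R+N$, since $N\cdot C_j=0$. By negative definiteness they do not occur in the relation, so $\theta$ is constant on each of them.

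On $V_1$, the divisor of $\theta$ is supported on $R_1$. The coefficient of $T_i$ is half that of its neighbor. So after blowing up double points of $D$, which does not affect $\Pic^-$, the function $\theta$ is a morphism. Its Stein factorization $f$ has two fibers contained in $R_1$. As $R_1$ is a tree, it has a single horizontal component $H$, meeting each of these fibers in one point. This $H$ is an inner component of $D$, and $R_1$ is the union of $H$ and the two fibers. From $-K\equiv D+\frac12\sum T_i$ we see that $f$ is a $\PP^1$-fibration and $H$ a $2$-section. By further elementary contractions, we may assume that every other singular fiber has the form $\ell+\bar\ell$.

The two branch points of $H$ cut $\PP^1(\R)$ into two open arcs. Over one of them, $H$ has no real point. The real locus over this arc is proper over it and is a union of discs. It is nonempty near both ends, since the fibers there contain real curves of multiplicity one. So it consists of at least two discs. Its Euler characteristic counts the singular fibers over the arc, so there are two of them, $\ell_1+\bar\ell_1$ and $\ell_2+\bar\ell_2$.

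Each $C_j$ is contracted or vertical. It cannot map onto $\ell_i$ or $\bar\ell_i$, because $\pi$ is an isomorphism over their real point. Hence the $s$ independent classes $C_j-\bar C_j$ are orthogonal to the two classes $\pi^*(\ell_i-\bar\ell_i)$. This gives $s\le\rho^--2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zero}, part 2)}

Let $(V,B)$ be an adapted completion of the fake plane $S$. Since $R$ is a rational tree, $P_1(S)=0$. If $(*)$ fails, then $K+B=(K+\frac12B)+\frac12B$ is big, because $B$ supports an ample divisor. So $(*)$ holds when $\kappa(S)\le1$. Condition $(*)$ excludes case c) of Proposition \ref{prop:three}. We assume case b) and seek a contradiction, keeping the notation of Lemma \ref{lem:b}.

\subsubsection{Reduction to general type}
Theorem \ref{thm:one} excludes $\kappa(S)=1$. If $A_1$ and $A_2$ both missed $\Theta$, removing them from $S$ would leave an affine surface with $\kappa\ge0$ and Euler characteristic $-1$. So one of them, say $A_1$, meets $\Theta$, and $A_1\cdot B\ge3$. Then $h^0(K+B+A_1)=A_1\cdot B-1\ge2$. But $K+B\equiv N+\Theta$ and $A_1\le2N$, so $\kappa(S)\ge1$.

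Thus $\kappa(S)=2$, and $S$ contains no affine line. Each $A_i$ therefore meets $B$ in one real point and in at least one pair of conjugate points.

\subsubsection{A Mori fiber space}
As long as possible, contract real $(-1)$-curves, or pairs of disjoint conjugate ones, whose intersection with the image of $B$ is at most $2$. Let $\psi\colon(V,B)\to(W,B_W)$ be the result. At each step $2K+B$ is the pull-back of its image plus an effective exceptional divisor. A contracted curve outside the boundary removes a curve $\A^1_*$ from $S$, so $W\setminus B_W$ has Euler characteristic $1$. The number $A_i\cdot B\ge3$ never decreases, so $A_i$ is not contracted.

A \emph{$(-2)$-twig} of $B_W$ is a chain of $(-2)$-curves $C_1,\dots,C_l$ in $B_W$ with $C_1\cdot(B_W-C_1)=1$ and $C_j\cdot(B_W-C_j)=2$ for $j>1$. Let $\Sigma$ be the sum of the maximal ones, and let $W\to X$ contract $\Sigma$. Then $X$ has singularities of type $\mathrm{A}$, each lying on exactly one branch of $B_X$. The pull-back of $2K_X+B_X$ is $2K_W+B_W-\Bk$, where $\Bk$ has coefficient $1-j/(l+1)$ along $C_j$. So $(X,\frac12B_X)$ is klt, and $2K_X+B_X$ is not nef, by $(*)$ and abundance.

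We claim that a negative extremal contraction over $\R$ is not birational. Otherwise there is a curve $E\not\subset\Sigma$ with $(2K+B_W-\Bk)\cdot E<0$, such that $E$, $\bar E$ and $\Sigma$ form a negative definite configuration. If $E$ is a $(-1)$-curve, then $E\cdot\Sigma\le1$. This gives $E\cdot B_W\le2$, against the choice of $W$. Otherwise $K\cdot E\ge0$, so $E\subset B_W$. If $E$ meets $n$ twigs, adjunction gives
\[
K\cdot E+2p_a(E)+E\cdot(B_W-E-\Sigma)+n/2<2 .
\]
The third term is positive, since $B_W$ is connected and not negative definite. So it equals $1$, $E$ is a $(-2)$-curve, and $n\le1$. Then $E$ belongs to a $(-2)$-twig, a contradiction.

\subsubsection{The conic bundle case}
Suppose $X$ is a conic bundle, with fiber $F$. Then $F\cdot B\le3$, with equality since $\kappa(S)=2$. As $F\cdot R\ge2$ and $F\cdot\Theta$ is even, all horizontal components of $B$ are real. We have $F\cdot(G_1+G_2)\le2F\cdot N=2$, and both $F\cdot G_i$ are even. So one of the $A_i$, say $A_1$, is vertical. Its fiber on $W$ consists of $A_1$ and components of $\Sigma$, and $A_1$ meets $B_W$ in at least three distinct points.

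If this fiber is smooth, then $B_W$ is smooth along it and coincides there with $\psi_*R$. Hence $N\ge\psi^*\psi_*N$ over this fiber. So $N$ contains a whole fiber, which contradicts $\kR=0$.

Otherwise $A_1$ is the only $(-1)$-curve of the fiber. It has multiplicity at least $2$, so it meets the horizontal part of $B_W$ at most once, at a real point. It must then meet two $(-2)$-curves, at conjugate points. The fiber is $C+2A_1+\bar C$, and $F\cdot B$ is even, again a contradiction.

\subsubsection{The del Pezzo case}
Now $X$ has real Picard rank one, $-K_X$ is ample, and $B_X\equiv-\lambda K_X$ with $\lambda<2$. The class $K_X+R_X$ is ample, since it is represented by an effective real divisor containing $A_1$.

\emph{All components of $B_X$ are real.} Suppose that $C$ is a non-real one. Distinct components of $B_X$ meet only at smooth points, and the ample divisor $C+\bar C$ is connected. So $\bar C\cdot C$ and $(K_X+R_X)\cdot C$ are positive integers. We obtain the contradiction
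\[
0>(2K_X+B_X)\cdot C\ge(K_X+C)\cdot C+\bar C\cdot C+(K_X+R_X)\cdot C\ge-2+1+1 .
\]
Since $B$ spans the rational Picard group, $X$ has Picard rank one over $\C$.

\emph{All classes on $W$ are real.} Put $d=K_X^2$. The image of each $G_i$ has positive even degree with respect to $-K_X$. Hence $d>(\lambda-1)d\ge2$. By the classification of Gorenstein del Pezzo surfaces of rank one \cite{Fur}, the only ones with $d\ge3$ having two isomorphic singular points are of type $2\mathrm{A}_1+\mathrm{A}_3$ or $3\mathrm{A}_2$. The curves over a real singular point are real, since a twig is ordered. A pair of conjugate singular points would thus give a sublattice of finite index in $\Pic^-(W)$, of rank $1$ and determinant $-4$, or of rank $2$ and determinant $12$. Lemma \ref{lem:top} excludes both. So $\rho^-(W)=0$.

\emph{Non-real cusps.} The divisor $\Theta$ is contracted by $\psi$ and has $2\rho^-(V)$ components, so no other non-real curve is contracted. Performing the real blow-ups first, we factor $\psi$ as $V\to V'\to W$, where $V\to V'$ contracts exactly $\Theta$. Each connected component of $\Theta$ meets $R$ once. So the non-real singular points of the image of $R$ in $V'$ are cusps, that is, unibranch.

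Their minimal resolution is a real pair representing $S$. Choose one cusp from each conjugate pair, with multiplicity sequence $\mu_1\ge\dots\ge\mu_l\ge2$. The sum of the lengths $l$ is the number $\rho^-$ of this real pair. Each equality $\mu_j=\mu_{j+1}$ gives a $(-2)$-curve disjoint from the boundary. By part 3) of Lemma \ref{lem:b}, there are at least two pairs of cusps, or one pair with $\mu_1\ge3$. In either case $\sum(\mu_1-1)\ge4$, the sum being over all non-real cusps.

Consider now a real $\PP^1$-fibration on $V'$ for which the proper transform of $B_X$ has degree at most $3$. The cusps lie on its horizontal components, which are rational, and each is a ramification point of index at least $\mu_1$. The Riemann--Hurwitz formula gives the following.

\begin{itemize}
\item[$(\dagger)$] There is a single horizontal component $C$ of $B_X$, and it has degree $3$. Its normalization has total ramification $4$, all of it in non-real fibers.
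\end{itemize}
The last assertion holds because a fiber of a map of degree $3$ cannot contain two conjugate ramification points.

\emph{The surface $W$ has no $(-1)$-curve.} Let $L$ be one. It is real, so $L\cdot B_W\ge3$, while $L\cdot(B_W-\Sigma)\le\lambda<2$. Its image in $X$ has square $1/d\le1/3$. That square would be at least $1/2$ if $L$ met a $(-2)$-curve twice, or two adjacent ones, or three disjoint ones. So $L$ meets exactly two disjoint curves $C_1,C_2$ of $\Sigma$, and $L\cdot(B_W-\Sigma)=1$. Then $F=C_1+2L+C_2$ is a real fiber of a $\PP^1$-fibration, with $F\cdot(B_W-\Sigma)\le2\lambda<4$. The curve $C$ of $(\dagger)$ meets $L$, hence ramifies in a real fiber, a contradiction.

\emph{Conclusion.} We are left with $W=\mathbb{F}_2$ or $W=\PP^2$. In the second case $B_W$ has degree at most $5$. It has a real singular point, for otherwise $S=W\setminus B_W$ would be represented by a pair with irreducible boundary, against Lemma \ref{lem:b}. Blow up this point and add the exceptional curve to the boundary. We may assume that $V'$ dominates this blow-up.

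In both cases we have a Hirzebruch surface to whose ruling $(\dagger)$ applies. The boundary consists of the negative section $C_0$, the curve $C$, and $\nu$ real fibers. Let $e$ be the sum, over the points of $C_0+C$ outside these fibers, of the number of branches minus one. Computing the Euler characteristic of the complement fiberwise, and using $(\dagger)$, we get
\[
1=2\cdot(-2)+4+2\nu+e .
\]
So $\nu=0$ and $e=1$. The only point of the boundary with two branches is $C_0\cap C$. It is real, and its branches are smooth by $(\dagger)$. In particular the boundary has no cycle. Hence $\psi$ contracted no curve outside $B$, and $S$ is the complement of $C_0+C$. In the minimal SNC resolution of this curve, the real part of the boundary has at most three ends. This contradicts part 1) of Lemma \ref{lem:b}. \qed

\section{Complements}

Theorems \ref{thm:one} and \ref{thm:zero} combine as follows.

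\begin{cor}\label{cor:all}
Let $S$ be a fake real plane which is not of general type, with $\kR(S)\ge0$. Then $\kR(S)=\kappa(S)$. If this number is $0$, then $S$ is birationally diffeomorphic to $Y(3,3,3)$. If it is $1$, then $S$ is birationally diffeomorphic to a standard plane, whose datum is unique up to the transformations of Theorem \ref{thm:one}.
\end{cor}

Some hypothesis is needed in Theorem \ref{thm:zero}. For instance, the complement in $\PP^2_\R$ of a smooth cubic with connected real locus is a rational model of $\R^2$ with $\kR=0$ and $P_1=1$. It is not $\Q$-acyclic. For fake planes, our results reduce the question of Blanc and Dubouloz on $Y(3,3,3)$ to the following one, which we leave open.

\begin{question}\label{q}
Is there a fake real plane of general type with $\kappa(K+\frac12B)\ge0$ which falls under case b) or c) of Proposition \ref{prop:three}?
\end{question}

\end{document}
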